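\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\de}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}

\title{Submodules of degenerate Verma modules for $E(5,10)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

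\begin{document}

\begin{abstract}
The degenerate finite Verma modules over the exceptional linearly compact Lie superalgebra $E(5,10)$, together with their singular vectors, were classified by Cantarini, Caselli and Kac. We determine all submodules of these modules. Each of them has length at most 7, and all but five are uniserial. We also compute the homology of all the exceptional de Rham complexes for $E(5,10)$, and the character and rank of the irreducible quotient of every finite Verma module. The main tool is a spectral sequence attached to the Grassmannian of planes in $\C^5$, whose differentials produce the morphisms of degree 1, 4 and 7.
\end{abstract}

\maketitle

\section{Introduction}

Kac's list \cite{K} of simple infinite-dimensional linearly compact Lie superalgebras has five exceptional members, the largest being $\g=E(5,10)$. It carries a consistent $\Z$-grading of depth 2 with $\g_0\cong\mathfrak{sl}_5$. A dominant integral weight $\lambda$ of $\mathfrak{sl}_5$ gives rise to a finite Verma module $M(\lambda)$ with irreducible quotient $I(\lambda)$. One calls $M(\lambda)$ degenerate if it differs from $I(\lambda)$.

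Such modules are usually studied in two steps. The first is to find the singular vectors, that is, the morphisms between finite Verma modules. The second is to compute the homology of the complexes formed by these morphisms, and to deduce the structure of the modules. The second step was carried out by Kac and Rudakov for $E(3,6)$ in \cite{KR1}, and by Bagnoli for $K'_4$ in \cite{B1} and, in part, for $E(1,6)$ in \cite{B2}. For $E(4,4)$ and $E(3,8)$ the first step has recently been completed in \cite{CCK3}, \cite{CCK4}.

For $E(5,10)$, the morphisms of degree 1 were found in \cite{KR2} and those of degree 2, 3, 4 and 5 in \cite{R}; see also \cite{CC}. Cantarini, Caselli and Kac \cite{CCK2} discovered two more, of degree 7 and 11, and proved that the resulting list is complete. It follows that the degenerate modules are those with $\lambda=(m,n,0,0)$, $(m,0,0,n)$ or $(0,0,m,n)$. They also arranged the morphisms in two infinite families of complexes. To our knowledge the homology of these complexes, the composition factors of the degenerate modules and the characters of the $I(\lambda)$ have remained unknown outside the special cases mentioned below.

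In the present paper we pass from singular vectors to arbitrary submodules. We list all submodules of every degenerate finite Verma module (Theorem \ref{main}). These modules turn out to be uniserial, with five exceptions, in each of which the radical modulo the socle is a direct sum of two uniserial modules. For infinitely many $\lambda$ the maximal submodule is not generated by singular vectors (Corollary \ref{secondary}). We compute the homology of all the complexes of \cite{CCK2} (Theorem \ref{homology}); those of the first family are exact, with two exceptions. Finally we give closed formulas for the character and the rank of every $I(\lambda)$ (Section \ref{characters}).

The proof runs as follows. Let $\mathcal S$ be the tautological bundle on the Grassmannian $G$ of planes in $\C^5$. We show that the \v Cech complexes of the bundles $\Sym^r\mathcal S^*(k)$, $k\in\Z$, induce an acyclic double complex of $\g$-modules. By Bott's theorem these bundles have cohomology in degrees 6, 3 and 0, and the cohomology groups induce exactly the three series of degenerate modules. The resulting spectral sequence proves exactness for $r\geq2$ (Section \ref{spectral}). For $r=0,1$ it reduces the problem to a count of dimensions (Section \ref{small}). The list of singular vectors then yields all composition factors (Section \ref{uniserial}). Five modules need a separate study of extensions (Section \ref{five}). We use the classification of \cite{CCK2} and the duality of \cite{CCK1} as inputs and do not reprove them. No further computer calculation is involved.

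The spectral sequence is modelled on the Tate resolutions of Eisenbud, Fl\o ystad and Schreyer \cite{EFS}. The idea of building modules over a supertranslation algebra from sheaves on its variety of square-zero elements comes from the pure spinor formalism, see \cite{EHSW}. In that language, and for the subalgebra $\g_{\leq0}$, Cederwall \cite{Ce} obtained the duals of the modules denoted below by $\cA(0,n)$ and $\cA(1,0)$; see also \cite{SW}. This is the closest earlier work known to us, and it overlaps with part of Theorem \ref{r01}.

\section{Preliminaries}

Our notation follows \cite{CCK2}. Let $V=\C^5$, with basis $x_1,\dots,x_5$. The even part of $\g=E(5,10)$ is the space of formal vector fields of divergence zero in the $x_i$. The odd part is the space of closed formal two-forms. Vector fields act by Lie derivatives. Writing $d_{ij}=dx_i\wedge dx_j$, we have $[fd_{ij},gd_{kl}]=\pm fg\,\de_h$ if $(i,j,k,l,h)$ is a permutation of $(1,\dots,5)$ of sign $\pm$, and this bracket vanishes if $i,j,k,l$ are not distinct.

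We write $F(\lambda)=F(a,b,c,d)$ for the irreducible $\mathfrak{sl}_5$-module with highest weight $\lambda=(a,b,c,d)$ in the basis of fundamental weights, and we put $\lambda^*=(d,c,b,a)$. For a partition $\nu$ we write $S_\nu$ for the corresponding Schur module of $V$. The grading of $\g$ is given by $\deg x_i=2=-\deg\de_i$, $\deg d_{ij}=-1$. One has
\[
\g_{-2}\cong V^*,\quad \g_{-1}\cong{\textstyle\bigwedge^2}V,\quad \g_0=\mathfrak{sl}_5,\quad \g_1\cong F(1,1,0,0)=S_{21},\quad \g_2\cong F(2,0,0,1),
\]
and $\g_j=\g_1^j$ for $j\geq1$. Put $\g_+=\g_{>0}$ and $U_-=U(\g_{-2}\oplus\g_{-1})$. The subalgebra $\C[\de]=\C[\de_1,\dots,\de_5]$ is central in $U_-$.

All modules and submodules are $\Z/2\Z$-graded. A \emph{graded} module is a module $M=\bigoplus_d M_d$, bounded below, such that $\g_jM_d\subseteq M_{d-j}$ and $M_d$ has the parity of $d$. We set $M[e]_d=M_{d-e}$ and $\dim_tM=\sum_d t^d\dim M_d$. The rank of $M$ over $\C[\de]$ is denoted by $\rk M$.

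For any $\g_0$-module $W$, extended trivially to $\g_+$, we let
\[
M(W)=U(\g)\otimes_{U(\g_{\geq0})}W=U_-\otimes W,
\]
with $W$ in degree 0. The functor $W\mapsto M(W)$ is exact. The finite Verma module $M(\lambda)=M(F(\lambda))$ is free over $\C[\de]$, and
\begin{equation}\label{dimM}
\dim_tM(\lambda)=\frac{(1+t)^{10}}{(1-t^2)^5}\dim F(\lambda).
\end{equation}
It has a unique maximal graded submodule $\rad M(\lambda)$, with quotient $I(\lambda)$. The vectors of $I(\lambda)$ killed by $\g_+$ are those of degree 0, and every non-zero submodule contains a non-zero vector killed by $\g_+$. Hence $I(\lambda)$ is irreducible also as an ungraded module. Moreover $I(\lambda)[d]$ and $I(\mu)[e]$ are isomorphic as ungraded modules only if $\lambda=\mu$ and $d\equiv e \pmod 2$.

We have $I(0,0,0,0)=\C$. Since $\g$ is simple, $I(1,0,0,0)$ is the coadjoint module $\g^*=\bigoplus_j\g_j^*$, with $\g_j^*$ in degree $j+2$. The formal Poincar\'e lemma gives
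\begin{equation}\label{gamma}
\gamma:=\dim_t\g^*=\frac{(5-t^2)+t(10-10t^2+5t^4-t^6)}{(1-t^2)^5},\qquad \rk\g^*=8.
\end{equation}

Up to Corollary \ref{allgraded}, submodules are understood to be graded. That corollary removes the restriction by means of the next lemma.

\begin{lemma}\label{graded}
Let $M$ be a graded module of finite length whose composition factors are shifts of modules $I(\lambda)$. Suppose that no graded subquotient of length at least 2 has all its composition factors isomorphic as ungraded modules. Then every submodule of $M$ is graded.
\end{lemma}

\begin{proof}
Let $Z$ be a submodule. After factoring out the largest graded submodule contained in $Z$, we have to show that $Z=0$. If not, $Z$ contains an irreducible submodule $S$, isomorphic to some $I(\lambda)[d]$. For $c\in\C^\times$ let $\tau_c$ act on the component of degree $j$ of a graded module by $c^j$. If $f:I(\lambda)[d]\to M$ is an embedding with image $S$, then $\tau_cf\tau_c^{-1}$ is an embedding with image $\tau_cS$. Thus $\sum_c\tau_cS$ is a graded submodule all of whose composition factors are isomorphic to $S$. By hypothesis it equals $S$, so $S$ is graded, a contradiction.
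\end{proof}

A module is \emph{uniserial} if its submodules form a chain. We write $\langle T_1,\dots,T_k\rangle$ for a uniserial module with composition factors $T_1,\dots,T_k$, listed from top to bottom. We shall use the following facts without comment. A module is uniserial if its socle is irreducible and the quotient by the socle is uniserial. It is also uniserial if it has a largest proper submodule and this submodule is uniserial. Every non-zero quotient of a finite Verma module has a largest proper submodule.

\section{Morphisms and complexes}

A morphism of degree $d$ from $M(\lambda)$ to $M(\mu)$ is a degree-preserving morphism $M(\lambda)[d]\to M(\mu)$. Non-zero morphisms of positive degree correspond to \emph{singular vectors} of $M(\mu)$, that is, to $\g_0$-highest weight vectors of positive degree killed by $\g_+$. Looking at the lowest component, one sees that every non-zero proper submodule of $M(\mu)$ contains a singular vector.

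\begin{theorem}[{\cite[Theorem 10.1]{CCK2}}]\label{class}
Up to scalars, the non-zero morphisms of positive degree between finite Verma modules are the following, where $m,n\geq0$:
\[
\begin{array}{ll}
\ph_A:M(m,n+1,0,0)\to M(m,n,0,0), &\text{of degree }1,\\
\ph_B:M(m+1,0,0,n)\to M(m,0,0,n+1), &\text{of degree }1,\\
\ph_C:M(0,0,m,n)\to M(0,0,m+1,n), &\text{of degree }1,\\
\ph_D:M(m+3,0,0,0)\to M(m,0,0,0), &\text{of degree }4,\\
\ph_E:M(0,0,0,n)\to M(0,0,0,n+3), &\text{of degree }4,\\
\ph_7:M(2,0,0,0)\to M(0,0,0,2), &\text{of degree }7,\\
\ph_{11}:M(1,0,0,0)\to M(0,0,0,1), &\text{of degree }11,
\end{array}
\]
and the compositions (we write $\ph_{BA}=\ph_B\circ\ph_A$, and so on)
\[
\begin{array}{ll}
\ph_{BA}:M(m+1,1,0,0)\to M(m,0,0,1), & \ph_{CB}:M(1,0,0,n)\to M(0,0,1,n+1),\\
\ph_{CA}:M(0,1,0,0)\to M(0,0,1,0), & \ph_{CBA}:M(1,1,0,0)\to M(0,0,1,1),\\
\ph_{CD}:M(3,0,0,0)\to M(0,0,1,0), & \ph_{EA}:M(0,1,0,0)\to M(0,0,0,3).
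\end{array}
\]
The singular vectors of $M(m,0,0,0)$ are $d_{12}\otimes x_1^m$ and $d_{12}d_{13}d_{14}d_{15}\otimes x_1^m$.
\end{theorem}

The last sentence shows that
\begin{equation}\label{DinA}
\im\ph_D\subseteq\im\ph_A\quad\text{in } M(m,0,0,0).
\end{equation}

\begin{lemma}\label{irr}
The following submodules are irreducible:
\begin{itemize}
\item $\im\ph_A\subset M(m,n,0,0)$ for $n\geq1$;
\item $\im\ph_B\subset M(m,0,0,n)$ for $m\geq1$, $n\geq2$;
\item $\im\ph_C\subset M(0,0,m,n)$ for $m\geq2$;
\item $\im\ph_{BA}\subset M(m,0,0,1)$ for $m\geq1$;
\item $\im\ph_{CB}\subset M(0,0,1,n)$ for $n\geq2$;
\item $\im\ph_E\subset M(0,0,0,n)$ for $n\geq4$;
\item the images of $\ph_D$, $\ph_{CD}$, $\ph_{EA}$, $\ph_{CBA}$, $\ph_7$ and $\ph_{11}$.
\end{itemize}
Each degenerate $M(\lambda)$ contains exactly one of them. If $\lambda$ is not of the form $(0,0,0,n)$ with $n\geq1$, this submodule is the socle of $M(\lambda)$.
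\end{lemma}

\begin{proof}
By Theorem \ref{class}, $M(\lambda)$ has at most one singular vector in each degree, up to a scalar. The submodules listed are those generated by the singular vector $w$ of largest degree. Such a submodule lies in degrees $\geq\deg w$, so each of its non-zero submodules contains $w$. For the last claim we need that every singular vector generates a submodule containing $w$. This follows from \eqref{DinA} and from the inclusions $\im\ph_B\supseteq\im\ph_{BA}$, $\im\ph_C\supseteq\im\ph_{CB}\supseteq\im\ph_{CBA}$ and $\im\ph_C\supseteq\im\ph_{CA}\supseteq\im\ph_{CD}$.
\end{proof}

The complexes of \cite[Figures 4 and 5]{CCK2} are as follows. For $r\geq3$, the complex $K_r$ is
\begin{multline*}
\cdots\xrightarrow{\ph_A}M(r,0,0,0)\xrightarrow{\ph_D}M(r-3,0,0,0)\xrightarrow{\ph_B}\cdots\\
\cdots\xrightarrow{\ph_B}M(0,0,0,r-3)\xrightarrow{\ph_E}M(0,0,0,r)\xrightarrow{\ph_C}\cdots.
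\end{multline*}
For $r\geq2$, the complex $K'_r$ is
\begin{multline*}
\cdots\xrightarrow{\ph_A}M(r,1,0,0)\xrightarrow{\ph_{BA}}M(r-1,0,0,1)\xrightarrow{\ph_B}\cdots\\
\cdots\xrightarrow{\ph_B}M(1,0,0,r-1)\xrightarrow{\ph_{CB}}M(0,0,1,r)\xrightarrow{\ph_C}\cdots.
\end{multline*}
The complexes $K_2$, $K_1$, $K_0$ and $K_1'$ have the form $\cdots\xrightarrow{\ph_A}M\xrightarrow{\psi}M'\xrightarrow{\ph_C}\cdots$, with $\psi=\ph_7$, $\ph_{11}$, $\ph_{CA}$ and $\ph_{CBA}$ respectively.

We let $\cA(r,n)$ be $\ker\ph_A/\im\ph_A$ at $M(r,n,0,0)$, and $\cC(r,m)$ be $\ker\ph_C/\im\ph_C$ at $M(0,0,m,r)$. Here a morphism that is not defined counts as zero, and $\cC(r,m)=0$ for $m<0$. Homology modules are always graded as subquotients of the Verma module in which they occur.

Finally, we record the conformal duality in the form needed in Section \ref{five}.

\begin{theorem}[{\cite{CCK1}}]\label{duality}
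The space $\Hom_{\C[\de]}(M(\lambda),\C[\de])$ has a $\g$-module structure, in which each $\de_i$ acts in the natural way up to sign, and this module is isomorphic to $M(\lambda^*)$. The transpose of a morphism of finite Verma modules is a morphism. The annihilator $Z^\perp\subseteq M(\lambda^*)$ of a submodule $Z\subseteq M(\lambda)$ is a submodule.
\end{theorem}

The last two assertions express the functoriality of the conformal dual. Note that $\rk Z^\perp=\rk M(\lambda)/Z$.

\section{A spectral sequence}\label{spectral}

Fix $r\geq0$. Let $G$ be the Grassmannian of planes in $V$, let $\mathcal S$ be its tautological bundle, and put $\cE_r(k)=\Sym^r\mathcal S^*\otimes\mathcal O(k)$. Bott's theorem \cite{Bo} (see also \cite[Chapter 4]{W}) shows that the non-zero cohomology groups of these bundles are
\begin{equation}\label{bott}
\begin{array}{ll}
H^0(G,\cE_r(k))=F(0,0,k,r), & k\geq0,\\
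H^3(G,\cE_r(k))=F(-k-4,0,0,r+k+1), & -r-1\leq k\leq-4,\\
H^6(G,\cE_r(k))=F(r,-k-r-5,0,0), & k\leq-r-5.
\end{array}
\end{equation}

Let $y_i,z_i$ be the coordinates on $V\times V$ and let $p_{ij}=y_iz_j-y_jz_i$. For a non-empty set $J$ of pairs $i<j$, let $p_J$ be the product of the corresponding $p_{ij}$. Let $W_J^k$ be the space of sections of $\cE_r(k)$ over the affine open set $p_J\neq0$. It consists of the $f\in\C[y,z][p_J^{-1}]$ of bidegree $(r+k,k)$ such that $f(y,z+cy)=f(y,z)$ for all $c\in\C$. It is a $\g_0$-module, on which $x_i\de_j$ acts as $-y_j\,\de/\de y_i-z_j\,\de/\de z_i$. We extend to these modules the formula for $\ph_C$ given in \cite{KR2}:
\[
\nabla:M(W^k_J)[1]\to M(W_J^{k+1}),\qquad \nabla(u\otimes f)=\sum_{i<j}ud_{ij}\otimes p_{ij}f\qquad(u\in U_-).
\]

\begin{lemma}\label{local}
The maps $\nabla$ are morphisms of $\g$-modules. For fixed $J$, and $k$ ranging over $\Z$, they form an exact complex.
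\end{lemma}

\begin{proof}
The element $Q=\sum_{i<j}d_{ij}\otimes p_{ij}$ is $\g_0$-invariant, and $\g_j$ kills $\nabla(1\otimes f)$ for $j\geq2$ by degree. It remains to see that $\g_1$ kills all vectors $\nabla(1\otimes f)$. As $\g_1$ is an irreducible $\g_0$-module, one non-zero element suffices. We have
\begin{align*}
x_5d_{45}\nabla(1\otimes f)&=x_5\de_3.(p_{12}f)+x_5\de_1.(p_{23}f)+x_5\de_2.(p_{31}f)\\
&=-(p_{12}y_3+p_{23}y_1+p_{31}y_2)\frac{\de f}{\de y_5}-(p_{12}z_3+p_{23}z_1+p_{31}z_2)\frac{\de f}{\de z_5}=0.
\end{align*}

Let $R$ be the ring generated by the $p_{ij}$ and $p_J^{-1}$. The Pl\"ucker relations give $Q^2=0$ in $U_-\otimes R$. Choose a pair $(a,b)\in J$, and let $U'\subset U_-$ be the span of the ordered monomials in the $\de_i$ and the $d_{ij}$ with $(i,j)\neq(a,b)$. Since $p_{ab}$ is invertible, $Q$ may replace $d_{ab}$ in a basis of $\g_{-1}\otimes R$. By the Poincar\'e--Birkhoff--Witt theorem,
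\[
U_-\otimes R=(U'\otimes R)\oplus(U'\otimes R)Q,
\]
and right multiplication by $Q$ maps the first summand isomorphically onto the second. It kills the second. These properties survive tensoring over $R$ with $\bigoplus_kW_J^k$, which proves exactness.
\end{proof}

\begin{proposition}\label{ss}
There is a spectral sequence of graded $\g$-modules, converging to zero, with
\[
E_1^{k,q}=M\big(H^q(G,\cE_r(k))\big)[-k],\qquad d_s:E_s^{k,q}\to E_s^{k+s,\,q-s+1}.
\]
Up to non-zero scalars, $d_1$ is $\ph_A$ in the row $q=6$, $\ph_B$ in the row $q=3$, and $\ph_C$ in the row $q=0$.
\end{proposition}

\begin{proof}
The \v Cech complex of $\cE_r(k)$ for the covering by the ten sets $p_{ij}\neq0$ has terms $\check C^{k,q}=\bigoplus_{|J|=q+1}W_J^k$. It is a complex of $\g_0$-modules which computes the modules \eqref{bott}. Its differential commutes with multiplication by $p_{ij}$. Hence the modules $M(\check C^{k,q})[-k]$ form a double complex of graded $\g$-modules. Since $0\leq q\leq9$, both spectral sequences converge. The total complex is acyclic by Lemma \ref{local}. Taking \v Cech cohomology first, we obtain the stated $E_1$.

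The differential $d_1$ is a morphism of degree 1, given by $1\otimes c\mapsto\sum d_{ij}\otimes p_{ij}c$. By Theorem \ref{class} we only have to show that it is non-zero whenever its source and target are non-zero. Multiplication by $p_{ij}$ is injective on $H^0$, and by Serre duality it is surjective on $H^6$. This settles $q=0$ and $q=6$.

Suppose that $d_1$ vanishes on $E_1^{k,3}$, where $-r-1\leq k<-4$. The only other differential that can leave this position is $d_4$, and its target $E_4^{k+4,0}$ is zero. The component of degree $-k$ of $E_1^{k,3}$ is not hit by any differential, because all terms $E_1^{k',q}$ with $k'<k$ lie in degrees greater than $-k$. This component therefore survives to $E_\infty$, a contradiction.
\end{proof}

\begin{theorem}\label{exact}
For $r\geq2$ the complex $K_r$ is exact. For $r=0,1$ and $n\geq0$ we have
\begin{equation}\label{d7}
\cA(r,n)[7]\cong\cC(r,2-r-n),
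\end{equation}
and $\cC(r,m)=0$ for $m>2-r$.
\end{theorem}

\begin{proof}
By \eqref{bott}, only $d_1$, $d_4$ and $d_7$ can be non-zero.

Let $r\geq3$. Then $d_7=0$, since $k\leq-r-5$ implies $k+7<0$. For the same reason of position, $d_4$ vanishes except for
\[
E_4^{-r-5,6}\to E_4^{-r-1,3}\qquad\text{and}\qquad E_4^{-4,3}\to E_4^{0,0}.
\]
These maps go from the cokernel at the end of one row of $E_1$ to the kernel at the beginning of the next. They define morphisms of degree 4
\[
M(r,0,0,0)\to M(r-3,0,0,0),\qquad M(0,0,0,r-3)\to M(0,0,0,r),
\]
which join the three rows into a single complex. The equality $E_5=E_\infty=0$ says that this complex is exact. A morphism of positive degree is never surjective, so both new morphisms are non-zero. By Theorem \ref{class} they are multiples of $\ph_D$ and $\ph_E$.

Let $r\leq2$. The row $q=3$ is now zero, so each $d_7:E_2^{k,6}\to E_2^{k+7,0}$ is an isomorphism. Putting $k=-r-5-n$, we get \eqref{d7} and $\cC(r,m)=0$ for $m>2-r$. If $r=2$, only $\cA(2,0)[7]\cong\cC(2,0)$ can be non-zero. This isomorphism defines a non-zero morphism $M(2,0,0,0)\to M(0,0,0,2)$ of degree 7, hence a multiple of $\ph_7$. Thus $K_2$ is exact.
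\end{proof}

\section{The cases $r=0$ and $r=1$}\label{small}

By Weyl's formula, $\dim F(r,n,0,0)=f_r(n)$, where
\begin{equation}\label{fr}
f_r(n)=\tfrac1{144}(r+1)(n+1)(n+2)(n+3)(n+r+2)(n+r+3)(n+r+4).
\end{equation}
Hence $\sum_{n\geq0}f_r(n)s^n=h_r(s)/(1-s)^7$, with $h_0=1+3s+s^2$, $h_1=5+5s$ and $h_2=15$. By \eqref{dimM}, the Euler characteristic $\chi_r=\sum_n(-t)^n\dim_t\cA(r,n)$ equals $(1+t)^3h_r(-t)/(1-t^2)^5$. Comparing with \eqref{gamma} we find
\begin{equation}\label{chi}
\chi_0=1-t^3\gamma,\qquad \chi_1=\gamma+t^2-t^5\gamma,\qquad \chi_2=\frac{15(1+t)^3}{(1-t^2)^5}.
\end{equation}

We put $N=\cA(1,0)$ and $L=\cA(2,0)$. By Theorem \ref{exact} and Lemma \ref{irr}, $L\cong I(2,0,0,0)$.

\begin{lemma}\label{generators}
\begin{itemize}
\item[(a)] The module $N$ is generated over $\C[\de]$ by $N_0\cong V$ and $N_1\cong S_{111}$.
\item[(b)] As a graded module over $\C[\de]$ and $\g_0$,
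\[
L\cong\C[\de]\otimes\big(S_2\oplus S_{211}[1]\oplus S_{2211}[2]\oplus S_{2222}[3]\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar A=\cA(r,0)/\g_{-2}\cA(r,0)$. It is a $GL(V)$-equivariant quotient of $\bigwedge(\bigwedge^2V)\otimes\Sym^rV$ in which $d_{1j}x_1^r=0$ for all $j$. Let $\mathfrak n^-\subset\g_0$ be spanned by the negative root vectors, and let $V'$ be the span of $x_2,\dots,x_5$. Since $\Sym^rV=U(\mathfrak n^-)x_1^r$, the space $\bigwedge^j(\bigwedge^2V')\otimes x_1^r$ maps onto $\bar A_j/\mathfrak n^-\bar A_j$. The weights of the latter space are the highest weights of $\bar A_j$. Consequently every constituent of $\bar A_j$ has the form $S_{(r,\nu)}$, where $\nu$ is a highest weight of the $GL(V')$-module $\bigwedge^j(\bigwedge^2V')$ and $\nu_1\leq r$. Its multiplicity is at most that of $\nu$. For $j=0,\dots,6$ these highest weights, all of multiplicity one, are
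\[
\emptyset;\quad 11;\quad 211;\quad 3111,\ 222;\quad 3221;\quad 3322;\quad 3333.
\]
For $r=1$ this gives (a). For $r=2$ it shows that $L$ is a quotient of the module in (b). The four Schur modules have dimensions $15,45,45,15$, and $\dim_tL=\chi_2$ by Theorem \ref{exact}. So (b) follows from \eqref{chi}.
\end{proof}

\begin{theorem}\label{r01}
We have $N=\langle\g^*,\C[2]\rangle$. For $r=0,1$, the non-zero modules among the $\cA(r,n)$ and $\cC(r,m)$ are
\[
\begin{array}{llll}
\cA(0,0)=\C, & \cA(0,1)\cong\g^*[2], & \cA(1,0)=N, & \cA(1,1)\cong\g^*[4],\\
\cC(0,2)\cong\C[7], & \cC(0,1)\cong\g^*[9], & \cC(1,1)\cong N[7], & \cC(1,0)=\im\ph_{11}\cong\g^*[11].
\end{array}
\]
\end{theorem}

\begin{proof}
Let $r=0$. Since $\ph_{CA}$ and $\ph_{CD}$ are non-zero, the proper submodule $\cC(0,0)$ of $M(0,0,0,0)$ contains no singular vector, so it vanishes. By \eqref{d7}, $\cA(0,n)=0$ for $n\geq2$. As $\g_{-1}$ generates $U_-$, we have $\cA(0,0)=\C$. Now \eqref{chi} gives $\dim_t\cA(0,1)=t^2\gamma$.

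The lowest component of $\cA(0,1)$ thus has dimension 5 and degree 2. It is a subquotient of $(\bigwedge^2V)^{\otimes3}$, on which the centre of $SL_5$ acts as it does on $V$. Hence it is isomorphic to $V$. It generates a non-zero quotient of $M(1,0,0,0)[2]$, which maps onto $\g^*[2]$. By dimension, $\cA(0,1)\cong\g^*[2]$.

Let $r=1$. By \eqref{d7}, $\cA(1,n)=0$ for $n\geq2$. Since $\ph_{CB}$ and $\ph_{CBA}$ are non-zero, the only singular vector that can lie in $\cC(1,0)\subset M(0,0,0,1)$ has degree 11. So $\cC(1,0)$ lies in degrees $\geq11$, and $\cA(1,1)$ lies in degrees $\geq4$. By \eqref{chi},
\begin{equation}\label{mod5}
\dim_tN\equiv\gamma+t^2\pmod{t^5}.
\end{equation}

Let $Z$ be the kernel of the projection $N\to I(1,0,0,0)=\g^*$. By Lemma \ref{generators} we have surjections of $\C[\de]$-modules
\[
\C[\de]\otimes(\g_{-2}^*\oplus\g_{-1}^*)\to N\to\g^*.
\]
Their composition is the transpose of the inclusion of $\g$ into the space of all formal vector fields and two-forms. Its kernel is the sum of the images of the transposes of the divergence and of the exterior derivative. This kernel is generated over $\C[\de]$ in degrees 2 and 3, and therefore so is $Z$. By \eqref{mod5}, $\dim Z_2=1$ and $Z_3=Z_4=0$. Hence $Z=Z_2\cong\C[2]$ and $N=\langle\g^*,\C[2]\rangle$.

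Now \eqref{chi} gives $\dim_t\cA(1,1)=t^4\gamma$, so that $\dim_t\cC(1,0)=t^{11}\gamma$. Being non-zero, $\cC(1,0)$ contains a singular vector. It therefore contains $\im\ph_{11}\cong\g^*[11]$, and equals it by dimension. The remaining assertions follow from Theorem \ref{exact}.
\end{proof}

\begin{remark}
The proof explains the degree $11=4+7$ of the morphism $\ph_{11}$. Its image is the image under $d_7$ of a copy of the coadjoint module which begins in degree 4 in a quotient of $M(1,1,0,0)$.
\end{remark}

\section{Uniserial modules}\label{uniserial}

We begin with the modules that lie on two of the three series. In lists of composition factors we abbreviate $I(a,b,c,d)[e]$ to $(a,b,c,d)_e$.

\begin{proposition}\label{edges}
The modules $M(m,0,0,0)$ and $M(0,0,0,n)$ are uniserial:
\begin{align*}
M(m,0,0,0)&=\langle(m,0,0,0)_0,(m,1,0,0)_1,(m+3,0,0,0)_4\rangle\qquad(m\neq1),\\
M(1,0,0,0)&=\langle\g^*,\C[2],(1,1,0,0)_1,\g^*[10],(4,0,0,0)_4\rangle,\\
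M(0,0,0,1)&=\langle(0,0,0,1)_0,\g^*[1],\C[3],(1,1,0,0)_2,\g^*[11]\rangle,\\
M(0,0,0,2)&=\langle(0,0,0,2)_0,(1,0,0,1)_1,(2,0,0,0)_7\rangle,\\
M(0,0,0,3)&=\langle(0,0,0,3)_0,(1,0,0,2)_1,\C[4],(0,1,0,0)_5\rangle,\\
M(0,0,0,n)&=\langle(0,0,0,n)_0,(1,0,0,n-1)_1,(0,0,0,n-3)_4\rangle\qquad(n\geq4).
\end{align*}
For $n\geq1$ the radical of $M(0,0,0,n)$ is $\im\ph_B$.
\end{proposition}

\begin{proof}
We use Theorem \ref{exact} and Lemma \ref{irr} throughout.

Let $m\neq1$ and consider the chain $M(m,0,0,0)\supset\im\ph_A\supset\im\ph_D$, whose last term is the socle. The first quotient is irreducible: it is $\C$ if $m=0$, a shift of $\im\ph_7$ if $m=2$, and a shift of $\im\ph_D\subset M(m-3,0,0,0)$ if $m\geq3$. By exactness of $K_{m+3}$, the module $\im\ph_D$ is the kernel of $\ph_B$ if $m\geq2$, and of $\ph_E$ if $m=0$. So $\im\ph_A/\im\ph_D$ is a shift of $\im\ph_{BA}$ or of $\im\ph_{EA}$, and is irreducible. This proves the first line.

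Let $n\geq1$. By exactness of $K_{n+3}$, the quotient $M(0,0,0,n)/\im\ph_B$ is a shift of the irreducible module $\im\ph_E\subset M(0,0,0,n+3)$. So $\im\ph_B$ is the radical, and it contains $\ker\ph_C$.

If $n\geq2$, then $\im\ph_B/\ker\ph_C$ is a shift of $\im\ph_{CB}$, hence irreducible. Thus $\ker\ph_C$ is the largest proper submodule of $\im\ph_B$. By exactness of $K_n$ it equals $\im\ph_7$ for $n=2$ and $\im\ph_E$ for $n\geq3$. It is irreducible unless $n=3$, in which case it is $(M(0,0,0,0)/\im\ph_D)[4]$. This proves the last three lines.

Let $M=M(0,0,0,1)$. By exactness of $K_4$,
\begin{equation}\label{imB}
\im\ph_B\cong(M(1,0,0,0)/\im\ph_D)[1].
\end{equation}
By \eqref{DinA} it follows that $\im\ph_B/\im\ph_{BA}\cong N[1]$, so $M/\im\ph_{BA}$ is uniserial. The submodule $\ker\ph_C\cong\g^*[11]$ is not a composition factor of $N[1]$, so it lies in $\im\ph_{BA}$. Hence every singular vector of $M$ generates a submodule containing $\ker\ph_C$, and $\ker\ph_C$ is the socle. Finally, $M/\ker\ph_C$ embeds, after a shift, in $M(0,0,1,1)$, whose socle is $\im\ph_{CBA}$. So $M/\ker\ph_C$ has irreducible socle $\im\ph_{BA}/\ker\ph_C\cong I(1,1,0,0)[2]$. This proves the third line. The second follows from \eqref{imB}, since $\im\ph_D$ is the socle of $M(1,0,0,0)$.
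\end{proof}

It follows that the image of every morphism of degree 1 is uniserial, with known composition factors. Indeed, the images which are not covered by Lemma \ref{irr} are the following:
\begin{equation}\label{images}
\begin{array}{l}
\im\ph_A\subset M(m,0,0,0),\text{ which is the radical if $m\neq1$ and has quotient $N$ if $m=1$};\\
\im\ph_B\subset M(0,0,0,n),\text{ which is the radical};\\
\im\ph_B\subset M(m,0,0,1),\text{ which is }(M(m+1,0,0,0)/\im\ph_D)[1];\\
\im\ph_C\subset M(0,0,1,n),\text{ which is }(M(0,0,0,n)/\ker\ph_C)[1].
\end{array}
\end{equation}

Every degenerate module $M$ not treated in Proposition \ref{edges} is the target of a morphism $\alpha$ and the source of a morphism $\beta$, both of degree 1 and of the same type $A$, $B$ or $C$. In the filtration $M\supset\ker\beta\supseteq\im\alpha$ we know $\im\alpha$ and $M/\ker\beta\cong(\im\beta)[-1]$. We also know $\ker\beta/\im\alpha$, by Theorems \ref{exact} and \ref{r01}. This determines all composition factors of $M$. We call \emph{exceptional} the five weights
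\[
(0,1,0,0),\quad(1,1,0,0),\quad(1,0,0,1),\quad(0,0,1,0),\quad(0,0,1,1).
\]
Their filtrations are displayed in Table \ref{filtr}.

\begin{table}[ht]
\footnotesize
\[
\begin{array}{|c|l|c|l|}
\hline
\lambda & M/\ker\beta & \ker\beta/\im\alpha & \im\alpha\\
\hline
(0,1,0,0) & \langle I(\lambda),(3,0,0,0)_3\rangle & \g^*[2] & (0,2,0,0)_1\\
(1,1,0,0) & \langle I(\lambda),\g^*[9],(4,0,0,0)_3\rangle & \g^*[4] & (1,2,0,0)_1\\
(1,0,0,1) & \langle I(\lambda),(2,0,0,0)_6\rangle & 0 & \langle(2,0,0,0)_1,(2,1,0,0)_2\rangle\\
(0,0,1,0) & I(\lambda) & \g^*[9] & \langle\C[1],(0,1,0,0)_2,(3,0,0,0)_5\rangle\\
(0,0,1,1) & I(\lambda) & N[7] & \langle(0,0,0,1)_1,\g^*[2],\C[4],(1,1,0,0)_3\rangle\\
\hline
\end{array}
\]
\caption{The filtration of $M=M(\lambda)$ for exceptional $\lambda$.}\label{filtr}
\end{table}

\begin{proposition}\label{nonexc}
If $M(\lambda)$ is degenerate and $\lambda$ is not exceptional, then $M(\lambda)$ is uniserial, with the composition factors given in Table \ref{uni}.
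\end{proposition}

\begin{proof}
By Proposition \ref{edges} we may assume that $M=M(\lambda)$ has a filtration as above. Its socle is irreducible by Lemma \ref{irr}. If $\lambda=(0,0,2,0)$, the three quotients of the filtration are $I(\lambda)$, $\C[7]$ and $I(0,0,1,0)[1]$. A module of length 3 with irreducible top and socle is uniserial.

In all other cases $\ker\beta=\im\alpha$, and by \eqref{images} at least one of $\im\alpha$, $\im\beta$ is irreducible. If $\im\alpha$ is irreducible, it is the socle and the quotient by it is uniserial. If $\im\beta$ is irreducible, the radical is the uniserial module $\im\alpha$. In either case $M$ is uniserial. Its factors are those of $(\im\beta)[-1]$ followed by those of $\im\alpha$, which gives the table.
\end{proof}

\begin{corollary}\label{allgraded}
Every submodule of a finite Verma module is graded.
\end{corollary}

\begin{proof}
By Tables \ref{filtr} and \ref{uni}, two composition factors of $M(\lambda)$ with the same highest weight have shifts differing by 5, except in $M(1,0,0,0)$ and $M(0,0,0,1)$. These two modules are uniserial, and in them the two copies of $\g^*$ are not adjacent. So Lemma \ref{graded} applies.
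\end{proof}

\section{The five exceptional modules}\label{five}

For exceptional $\lambda$ the socle of $M(\lambda)$ is irreducible, by Lemma \ref{irr}. It remains to describe the \emph{heart} $H(\lambda)=\rad M(\lambda)/\soc M(\lambda)$.

\begin{lemma}\label{split}
Let $0\to S\to E\to T\to0$ be an exact sequence of graded modules of finite length. Suppose that $T$ is generated by its lowest component $T_d$, and that $S$ is irreducible with lowest degree less than $d$. Let $F\subseteq E_d$ be a $\g_0$-stable lift of $T_d$. If $\g_1F=0$, the sequence splits. This is the case if $\Hom_{\g_0}(\g_1\otimes T_d,S_{d-1})=0$.
\end{lemma}

\begin{proof}
If $\g_1F=0$, then $U_-F$ is a submodule which maps onto $T$. It lies in degrees $\geq d$, so it does not contain $S$, and hence meets $S$ trivially. For the last assertion note that $\g_1F\subseteq E_{d-1}=S_{d-1}$.
\end{proof}

\begin{proposition}\label{heartA}
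We have
\[
H(0,1,0,0)\cong\g^*[2]\oplus I(3,0,0,0)[3],\qquad H(1,1,0,0)\cong\g^*[4]\oplus\langle\g^*[9],I(4,0,0,0)[3]\rangle.
\]
In both cases the first summand is $\ker\ph_A/\im\ph_A$.
\end{proposition}

\begin{proof}
By Table \ref{filtr}, $H(0,1,0,0)$ has submodule $\g^*[2]$ with quotient $I(3,0,0,0)[3]$. By Pieri's rule the constituents of $S_{21}\otimes S_3$ have at most three rows, so $V\cong S_{21111}$ is not among them. Lemma \ref{split} applies.

Let $H=H(1,1,0,0)$. Its lowest component is $H_3\cong F(4,0,0,0)$, which generates a quotient $J$ of $M(4,0,0,0)[3]$. By Proposition \ref{edges}, the only composition factor which that module shares with $H$ is its top. So $J\cong I(4,0,0,0)[3]$, and $H/J$ has submodule $\g^*[4]$ with quotient $\g^*[9]$. The component of degree 8 of $\g^*[4]$ is $\g_2^*\cong F(1,0,0,2)$. It does not occur in
\[
\g_1\otimes V\cong F(2,1,0,0)\oplus F(0,2,0,0)\oplus F(1,0,1,0).
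\]
By Lemma \ref{split}, $\g^*[4]$ has a complement in $H/J$. The preimage of this complement is a complement to $\g^*[4]$ in $H$.
\end{proof}

\begin{proposition}\label{heartC}
For $r=0,1$, the submodule $\im\ph_C/\soc M(0,0,1,r)$ is a direct summand of $H(0,0,1,r)$. A complement is isomorphic to $\cC(r,1)$.
\end{proposition}

\begin{proof}
Let $\mu=(r,1,0,0)$, so that $\mu^*=(0,0,1,r)$. Let $Z\subset M(\mu)$ be the preimage of the second summand in Proposition \ref{heartA}. Then $Z+\ker\ph_A=\rad M(\mu)$, and $\rad M(\mu)/Z$ is a shift of $\g^*$.

We apply Theorem \ref{duality}. The transpose of $\ph_A:M(\mu)\to M(r,0,0,0)$ is a non-zero morphism $M(0,0,0,r)\to M(\mu^*)$, hence a multiple of $\ph_C$. So $\im\ph_C\subseteq(\ker\ph_A)^\perp$, and $Z^\perp\cap\im\ph_C\subseteq(\rad M(\mu))^\perp$. It follows that
\begin{equation}\label{ranks}
\rk(Z^\perp\cap\im\ph_C)\leq\rk I(\mu)<\rk I(\mu)+8=\rk Z^\perp.
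\end{equation}
Since $Z\neq0$, the submodule $Z^\perp$ is proper, so it lies in $\rad M(\mu^*)=\ker\ph_C$. By \eqref{ranks} its image in $\cC(r,1)$ has positive rank. As $\cC(r,1)$ is $\g^*[9]$ or $\langle\g^*[7],\C[9]\rangle$, this image is the whole of $\cC(r,1)$.

The intersection $Z^\perp\cap\im\ph_C$ contains the socle, and it is a submodule of the uniserial module $\im\ph_C$ of Table \ref{filtr}. Let $r=0$. The socle has positive rank, being a non-zero submodule of a free $\C[\de]$-module, and the factor above it is $I(\mu)[2]$. By \eqref{ranks} the intersection equals the socle. Thus $Z^\perp/\soc M(\mu^*)$ is the required complement.

Let $r=1$. The three lowest factors of $\im\ph_C$ are $I(\mu)[3]$, $\C[4]$ and $\g^*[2]$. By \eqref{ranks}, the kernel of the surjection $Z^\perp/\soc M(\mu^*)\to N[7]$ is $0$ or $\C[4]$. In the second case the surjection splits by Lemma \ref{split}, because $\C[4]$ vanishes in degree 6. In both cases we obtain the required complement.
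\end{proof}

The last module is the most delicate, since the space of homomorphisms in Lemma \ref{split} is not zero.

\begin{proposition}\label{heartB}
We have $H(1,0,0,1)\cong I(2,0,0,0)[1]\oplus I(2,0,0,0)[6]$.
\end{proposition}

\begin{proof}
Let $H=H(1,0,0,1)[-1]$. By Table \ref{filtr} there is an exact sequence $0\to L\to H\to L[5]\to0$. Choose a $\g_0$-equivariant lift $v\mapsto\tilde v\in H_5$ of the lowest component $\Sym^2V$ of $L[5]$. By Lemma \ref{split} it is enough to prove that the $\g_0$-morphism
\[
c:\g_1\otimes\Sym^2V\to H_4=L_4,\qquad c(X\otimes v)=X\tilde v,
\]
is zero.

By Lemma \ref{generators},
\[
L_4\cong(S_2^*\otimes S_2)\oplus(V^*\otimes S_{2211}),\qquad L_6\cong(S_3^*\otimes S_2)\oplus(S_2^*\otimes S_{2211}).
\]
Since $S_2\cong S_{31111}$ as $\g_0$-modules, Pieri's rule gives
\begin{align}
\Hom_{\g_0}(S_{31},L_6)&=\Hom_{\g_0}(S_{31}\otimes S_3,S_{31111})\oplus\Hom_{\g_0}(S_{31}\otimes S_2,S_{2211})=0,\label{hom6}\\
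\Hom_{\g_0}(S_{21}\otimes S_2,L_4)&=\Hom_{\g_0}(S_{21}\otimes S_2\otimes S_2,S_{31111})\notag\\
&\qquad\oplus\Hom_{\g_0}(S_{21}\otimes S_2\otimes V,S_{2211})\cong\C.\label{hom4}
\end{align}
Here the first three summands vanish by counting rows, and the last comes from $S_{221}\subset S_{21}\otimes S_2$.

The submodule $S_{31}=F(2,1,0,0)$ of $\g_{-1}\otimes\Sym^2V$ maps to zero in $L_1$. Applied to the lifts $\tilde v$, it therefore maps into $L_6$, and so to zero by \eqref{hom6}. Put $v=x_3^2$. Since $d_{34}\otimes v\in S_{31}$, we have $d_{34}v=0$ in $L$ and $d_{34}\tilde v=0$ in $H$. For the highest weight vector $X=x_1d_{12}$ of $\g_1$ we deduce
\begin{equation}\label{killed}
d_{34}\,c(X\otimes v)=[d_{34},X]\tilde v=x_1\de_5.\tilde v=0.
\end{equation}

We now exhibit a generator of the space \eqref{hom4} which violates \eqref{killed}. The element $P=\sum_{j=2}^5\de_jd_{1j}\in U_-$ is a highest weight vector of weight $(1,0,0,0)$, and $[d_{34},P]=\de_2\de_5-\de_5\de_2=0$. The element $d_{12}P$ is a highest weight vector of weight $(1,1,0,0)$. So there is a $\g_0$-morphism $\Theta:\g_1\to(U_-)_4$ with $\Theta(X)=d_{12}P$. Define $\theta:\g_1\otimes\Sym^2V\to L_4$ by $\theta(Y\otimes u)=\Theta(Y)u$. Then
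\[
d_{34}\,\theta(X\otimes v)=\de_5Pv+d_{12}Pd_{34}v=\de_5\sum_{j=2}^5\de_j\,d_{1j}v.
\]
The vector $d_{12}v\in L_1$ is non-zero, because $d_{12}\otimes x_3^2$ generates the $\g_0$-module $\g_{-1}\otimes\Sym^2V$ and $L_1\neq0$. By Lemma \ref{generators}, $\C[\de]\otimes L_1$ embeds in $L$. Hence $d_{34}\,\theta(X\otimes v)\neq0$. By \eqref{hom4}, $c$ is a multiple of $\theta$, and \eqref{killed} forces $c=0$.
\end{proof}

\section{Conclusions}

We can now describe all submodules of all finite Verma modules. Recall that $(a,b,c,d)_e$ stands for $I(a,b,c,d)[e]$, that $\C=I(0,0,0,0)$ and that $\g^*=I(1,0,0,0)$.

\begin{theorem}\label{main}
Let $M(\lambda)$ be a degenerate finite Verma module over $E(5,10)$. Then all its submodules are graded, its socle is irreducible, and one of the following holds.
\begin{enumerate}
\item The weight $\lambda$ appears in Table \ref{uni}. Then $M(\lambda)$ is uniserial, and its composition factors are $I(\lambda)$ followed by those listed in the table.
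\item The weight $\lambda$ appears in Table \ref{bis}. Then $\rad M(\lambda)/\soc M(\lambda)=X\oplus Y$, with $X$ and $Y$ the uniserial modules listed there. The non-zero proper submodules of $M(\lambda)$ are the preimages of the modules $X'\oplus Y'$, where $X'\subseteq X$ and $Y'\subseteq Y$ are submodules.
\end{enumerate}
In particular $M(\lambda)$ has length at most 7 and has at most 14 submodules. Both bounds are attained only by $M(0,0,1,1)$.
\end{theorem}

\begin{table}[ht]
\small
\[
\begin{array}{|l|l|l|}
\hline
\lambda & & \text{factors of }\rad M(\lambda)\text{, from top to bottom}\\
\hline
(m,n,0,0) & n\geq2 & (m,n+1,0,0)_1\\
(m,1,0,0) & m\geq2 & (m+3,0,0,0)_3,\ (m,2,0,0)_1\\
(m,0,0,0) & m\neq1 & (m,1,0,0)_1,\ (m+3,0,0,0)_4\\
(1,0,0,0) & & \C[2],\ (1,1,0,0)_1,\ \g^*[10],\ (4,0,0,0)_4\\
\hline
(m,0,0,n) & m,n\geq2 & (m+1,0,0,n-1)_1\\
(m,0,0,1) & m\geq2 & (m+1,0,0,0)_1,\ (m+1,1,0,0)_2\\
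(1,0,0,n) & n\geq3 & (0,0,0,n-2)_3,\ (2,0,0,n-1)_1\\
(1,0,0,2) & & \C[3],\ (0,1,0,0)_4,\ (2,0,0,1)_1\\
(0,0,0,n) & n\geq4 & (1,0,0,n-1)_1,\ (0,0,0,n-3)_4\\
(0,0,0,3) & & (1,0,0,2)_1,\ \C[4],\ (0,1,0,0)_5\\
(0,0,0,2) & & (1,0,0,1)_1,\ (2,0,0,0)_7\\
(0,0,0,1) & & \g^*[1],\ \C[3],\ (1,1,0,0)_2,\ \g^*[11]\\
\hline
(0,0,m,n) & m\geq2,\ (m,n)\neq(2,0) & (0,0,m-1,n)_1\\
(0,0,2,0) & & \C[7],\ (0,0,1,0)_1\\
(0,0,1,n) & n\geq2 & (0,0,0,n)_1,\ (1,0,0,n-1)_2\\
\hline
\end{array}
\]
\caption{The uniserial degenerate Verma modules.}\label{uni}
\end{table}

\begin{table}[ht]
\small
\[
\begin{array}{|c|l|l|l|}
\hline
\lambda & X & Y & \soc M(\lambda)\\
\hline
(0,1,0,0) & \g^*[2] & (3,0,0,0)_3 & (0,2,0,0)_1\\
(1,1,0,0) & \g^*[4] & \langle\g^*[9],(4,0,0,0)_3\rangle & (1,2,0,0)_1\\
(1,0,0,1) & (2,0,0,0)_1 & (2,0,0,0)_6 & (2,1,0,0)_2\\
(0,0,1,0) & \langle\C[1],(0,1,0,0)_2\rangle & \g^*[9] & (3,0,0,0)_5\\
(0,0,1,1) & \langle(0,0,0,1)_1,\g^*[2],\C[4]\rangle & \langle\g^*[7],\C[9]\rangle & (1,1,0,0)_3\\
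\hline
\end{array}
\]
\caption{The five exceptional modules.}\label{bis}
\end{table}

\begin{proof}
All submodules are graded by Corollary \ref{allgraded}. Part (1) is Proposition \ref{nonexc}. In part (2), a non-zero proper submodule lies between the socle and the radical, and the decomposition of the heart is given by Propositions \ref{heartA}, \ref{heartC} and \ref{heartB}. The graded modules $X$ and $Y$ have no composition factor in common. Hence every graded submodule of $X\oplus Y$ is the sum of its intersections with $X$ and $Y$.
\end{proof}

The singular vectors of $M(\lambda)$ all lie in the image of the morphism of degree 1, by \eqref{DinA} and Proposition \ref{edges}. Comparing this image with the radical, we obtain the following.

\begin{corollary}\label{secondary}
The maximal submodule of a degenerate $M(\lambda)$ fails to be generated by singular vectors if and only if $\lambda$ is one of
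\[
(m,1,0,0),\quad(1,0,0,n)\quad(m,n\geq0),\qquad(0,0,1,0),\quad(0,0,2,0),\quad(0,0,1,1).
\]
\end{corollary}

\begin{theorem}\label{homology}
The complexes $K_r$ with $r\geq2$ are exact. The other complexes are exact except at the following terms.
\begin{enumerate}
\item The homology of $K_0$ is $\g^*[2]$ at $M(0,1,0,0)$, $\C[1]\oplus\g^*[9]$ at $M(0,0,1,0)$, and $\C[7]$ at $M(0,0,2,0)$.
\item The homology of $K_1$ is $\g^*[4]$ at $M(1,1,0,0)$, $\C[2]$ at $M(1,0,0,0)$, and $\langle\g^*[7],\C[9]\rangle$ at $M(0,0,1,1)$.
\item The homology of $K_1'$ at $M(1,1,0,0)$ and at $M(0,0,1,1)$ is the corresponding module $X\oplus Y$ of Table \ref{bis}.
\item For $r\geq2$, the homology of $K'_r$ is $I(r+3,0,0,0)[3]$ at $M(r,1,0,0)$ and $I(0,0,0,r)[1]$ at $M(0,0,1,r)$. In addition:
\begin{itemize}
\item if $r=2$, it is $I(2,0,0,0)[1]\oplus I(2,0,0,0)[6]$ at $M(1,0,0,1)$;
\item if $r\geq3$, it is $I(r,0,0,0)[1]$ at $M(r-1,0,0,1)$;
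\item if $r=3$, it is $\langle\C[3],I(0,1,0,0)[4]\rangle$ at $M(1,0,0,2)$;
\item if $r\geq4$, it is $I(0,0,0,r-3)[3]$ at $M(1,0,0,r-1)$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems \ref{exact} and \ref{r01} give the first assertion, and also the homology at every term where both arrows have degree 1. We treat the other terms.

In $K_0$ we have $\ker\ph_{CA}=\ker\ph_A$, since $\cC(0,0)=0$. The submodule $\im\ph_{CA}$ of $M(0,0,1,0)$ has factors $I(0,1,0,0)[2]$ and $I(3,0,0,0)[5]$. So (1) follows from Table \ref{bis}. In $K_1$ the kernel of $\ph_{11}$ is the radical and its image is $\ker\ph_C$, which gives (2). At the terms in (3), and at $M(1,0,0,1)$ in $K_2'$, the incoming image is the socle and the outgoing kernel is the radical. The homology is therefore the heart.

In the remaining cases of (4) we use the exactness of $K_r$ and $K_{r+3}$. The homology at $M(r,1,0,0)$ is $(\im\ph_D)[-1]$, with $\im\ph_D\subset M(r,0,0,0)$. At $M(r-1,0,0,1)$ it is $(M(r,0,0,0)/\im\ph_A)[1]$. At $M(1,0,0,r-1)$ it is $(\ker\ph_C)[-1]$, with $\ker\ph_C\subset M(0,0,0,r)$. At $M(0,0,1,r)$ it is $(M(0,0,0,r)/\im\ph_B)[1]$. These modules were determined in Proposition \ref{edges}.
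\end{proof}

\section{Characters and ranks}\label{characters}

For a graded module $M$ let $\ch M=\sum_dt^d\ch_{\g_0}M_d$. Let $\epsilon_i$ be the weight of $x_i$, let $\rho$ be the half-sum of the positive roots, and let $\Delta=\sum_w\sgn(w)e^{w\rho}$, where $w$ runs over the Weyl group. We put
\[
\Pi=\ch U_-=\frac{\prod_{i<j}(1+te^{\epsilon_i+\epsilon_j})}{\prod_i(1-t^2e^{-\epsilon_i})},\qquad
B(\lambda,\beta)=\frac{\Pi}{\Delta}\sum_w\sgn(w)\,w\Big(\frac{e^{\lambda+\rho}}{1+te^{\beta}}\Big),
\]
expanded in powers of $t$. The second expression has the shape of the Bernstein--Leites formula \cite{BL} for $\mathfrak{gl}(m|n)$. We abbreviate
\begin{gather*}
a(m,n)=B((m,n,0,0),\epsilon_1+\epsilon_2),\qquad b(m,n)=B((m,0,0,n),\epsilon_1+\epsilon_5),\\
c(m,n)=B((0,0,m,n),\epsilon_4+\epsilon_5).
\end{gather*}
If $M(\lambda)$ is not degenerate, then $\ch I(\lambda)=\Pi\ch F(\lambda)$. The next theorem covers all other non-zero weights.

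\begin{theorem}\label{char}
We have $\Gamma:=\ch I(1,0,0,0)=t^{-3}(1-a(0,0))$, and
\begin{enumerate}
\item $\ch I(m,n,0,0)=a(m,n)$ if $n\geq2$, or if $n=0$ and $m\geq2$;
\item $\ch I(m,1,0,0)=a(m,1)-t^3a(m+3,0)-\delta_{m,0}\,t^2\Gamma-\delta_{m,1}(t^4+t^9)\Gamma$;
\item $\ch I(m,0,0,n)=b(m,n)$ if $n\geq1$ and $m\neq1$;
\item $\ch I(1,0,0,n)=b(1,n)-t^3b(0,n-2)$ if $n\geq2$, and\\ $\ch I(1,0,0,1)=b(1,1)-t^6a(2,0)$;
\item $\ch I(0,0,m,n)=c(m,n)-\delta_{m,1}\delta_{n,0}\,t^6$ if $m\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For an integral weight $\nu$ let $s_\nu=\Delta^{-1}\sum_w\sgn(w)e^{w(\nu+\rho)}$. By Bott's theorem, $s_{(0,0,k,r)}=\sum_q(-1)^q\ch H^q(G,\cE_r(k))$ for all $k\in\Z$. Suppose that $F(\lambda)=H^q(G,\cE_r(k))$. Then $\lambda+\rho=w((0,0,k,r)+\rho)$ with $w$ of length $q$. The weight $\beta=w(\epsilon_4+\epsilon_5)$ equals $\epsilon_4+\epsilon_5$, $\epsilon_1+\epsilon_5$ or $\epsilon_1+\epsilon_2$ for $q=0$, $3$ or $6$ respectively. Hence
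\begin{equation}\label{euler}
B(\lambda,\beta)=(-1)^q\,\Pi\sum_{j\geq0}(-t)^js_{(0,0,k-j,r)}.
\end{equation}

If $r\geq2$ or $q=6$, the right-hand side is the Euler characteristic of the complex formed by the terms of $E_1$ up to $M(\lambda)$. For $\lambda=0$, $q=6$, Theorem \ref{r01} gives $a(0,0)=1-t^3\Gamma$. If $r\geq2$, or if $q=6$ and $\lambda=(r,n,0,0)$ with $n\geq1$, this complex is exact to the left of $M(\lambda)$. Then \eqref{euler} is the character of the cokernel of the arrow entering $M(\lambda)$. The composition factors of these cokernels were found in Section \ref{uniserial}. This gives (1)--(4), and (5) for $n\geq2$.

Finally let $\lambda=(0,0,m,r)$ with $m\geq1$ and $r\leq1$. Since $M(\lambda)/\ker\ph_C=I(\lambda)$, formula \eqref{euler} reads
\[
c(m,r)=\ch I(\lambda)+\sum_{m'\leq m}(-t)^{m-m'}\ch\cC(r,m')+\sum_{n\geq0}(-t)^{m+r+n+5}\ch\cA(r,n).
\]
By \eqref{d7}, the term of index $m'=2-r-n$ cancels the term of index $n$. A term is left over only if $2-r-n>m$. This means $m=1$ and $r=n=0$, and the term is then $t^6$.
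\end{proof}

For the weights in (1) and (3), and those in (5) with $n\geq2$, the proof gives more: the part of $K_r$ which ends at $M(\lambda)$ is a resolution of $I(\lambda)$ by finite Verma modules.

To state the formula for the ranks, put $u=(2k+5)(2k+2r+7)$ and
\[
\sigma_r(k)=\frac{r+1}{18}\Big((u-1)(u-9)(u-13)-4(r+1)^2(7u-27)\Big).
\]

\begin{corollary}
The rank of $I(\lambda)$ is obtained from the formulas of Theorem \ref{char} by replacing
\[
a(m,n)\mapsto\sigma_m(-m-n-5),\qquad b(m,n)\mapsto-\sigma_{m+n+3}(-m-4),\qquad c(m,n)\mapsto\sigma_n(m),
\]
and $\Gamma\mapsto8$, omitting the last term in (5), and putting $t=1$.
\end{corollary}

\begin{proof}
The rank of $M$ is the value of $(1-t^2)^5\dim_tM$ at $t=1$. The dimension specialization of $s_{(0,0,k,r)}$ is the polynomial $f_r(k)$ of \eqref{fr}. The series $\sum_{j\geq0}(-t)^jf_r(k-j)$ is a rational function of $t$, regular at $t=1$. Its value there is $g(k)$, where $g$ is the unique polynomial with $g(k)+g(k-1)=f_r(k)$. Expanding both sides, one checks that $\sigma_r(k)+\sigma_r(k-1)=2^{10}f_r(k)$. So \eqref{euler} contributes $(-1)^q\sigma_r(k)$ to the rank, and the claim follows from \eqref{bott}.
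\end{proof}

For example, the modules $I(2,0,0,0)$, $I(3,0,0,0)$, $I(0,1,0,0)$, $I(0,0,0,1)$, $I(1,1,0,0)$ and $I(0,0,1,0)$ have ranks $120$, $512$, $512$, $1400$, $3704$ and $9208$.

\end{document}
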